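# The second and third heat coefficients in 3D contact sub-Riemannian geometry, and spectral rigidity of the sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute, pointwise and with explicit constants, the two terms that follow Barilari's curvature term in the diagonal heat expansion of a 3D contact sub-Laplacian. The measure and the potential are arbitrary. The same computation gives the noncommutative residues of the Landau bands. We deduce that a spectrum contained in an arithmetic progression forces zero torsion, constant curvature and constant potential. In particular, the standard sphere is determined by its spectrum.

## 1. Introduction

### Setting

Let $(M,D,\mathbf g)$ be a 3D contact sub-Riemannian manifold, with Popp measure $\mu$ and intrinsic sub-Laplacian $\Delta$. Let $X_1,X_2$ be a local orthonormal frame, $T$ the Reeb field with $[X_1,X_2]\equiv T$ mod $D$, and $Z=X_1-iX_2$. Then
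$$[Z,\bar Z]=2iT-i\alpha\bar Z-i\bar\alpha Z,\qquad [T,Z]=i\omega_0Z-i\beta\bar Z,\tag{1}$$
with $\omega_0$ real. The invariants of [B] are
$$\kappa=\omega_0+\operatorname{Im}\bar Z\alpha-|\alpha|^2,\qquad \chi=|\beta|.$$

A quantity $f$ has *spin* $s$ if it is multiplied by $e^{is\vartheta}$ when $Z$ is replaced by $e^{i\vartheta}Z$. The torsion $\beta$ has spin 2. The Tanaka–Webster derivatives
$$\partial f=Zf-is\alpha f,\qquad \bar\partial f=\bar Zf-is\bar\alpha f$$
have spins $s+1$ and $s-1$, and can be integrated by parts against $\mu$. On functions, $\Delta=\frac12(\partial\bar\partial+\bar\partial\partial)$.

For a smooth real potential $W$, put
$$K=\kappa/4,\qquad L=-\Delta+K,\qquad V=W-K,\qquad P=-\Delta+W=L+V.$$
This covers every smooth measure $\rho^2\mu$: conjugating its positive sub-Laplacian by $\rho$ gives $P$ with $W=\Delta\rho/\rho$.

### Known results

By [BGS, CHT], the kernel of $e^{-tP}$ with respect to $\mu$ has an expansion with local coefficients,
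$$p(t,x,x)\sim\frac1{16t^2}\big(1+a_1t+a_2t^2+a_3t^3+\cdots\big).\tag{2}$$

- Barilari [B] computed $a_1$ for $W=0$. It is printed there as $\kappa$. With the definitions of [B] the value is $\kappa/4$; see §4.1.
- Beals, Greiner and Stanton [BGS] showed that heat coefficients in CR geometry are universal polynomials in curvature, torsion and their derivatives. Nagase [N] gives a procedure for computing them.
- Stanton [St] proved that $\int a_2\,d\mu$ is conformally invariant for $L$. This determines $\int a_2\,d\mu$ in dimension three, and I claim no novelty for that integral.
- Full expansions are known on homogeneous models [BB, BHY]. Recent work on inhomogeneous structures [Be] uses the expansion through $a_1$.

To my knowledge, neither the pointwise $a_2$ nor $a_3$, even integrated, has been evaluated for general structures, and Theorem 2 and Corollary 3 below are new.

### New results

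Put
$$e_1=\frac{\log2}{\pi^2},\qquad e_3=\frac{3\zeta(3)}{4\pi^4},\qquad e_5=\frac{15\zeta(5)}{16\pi^6},$$
so that $e_j=\pi^{-j-1}\sum_{n\ge1}(-1)^{n-1}n^{-j}$. Define
$$\begin{aligned}
c_1&=-\tfrac23e_1+8e_3,& c_2&=\tfrac5{12}e_1-\tfrac72e_3,\\
d_1&=4e_3-40e_5,& d_2&=-\tfrac1{16}e_1-\tfrac{17}4e_3+\tfrac{85}2e_5,\\
d_3&=\tfrac5{32}e_1+\tfrac3{16}e_3-10e_5,& d_4&=-\tfrac3{32}e_1+\tfrac{31}{48}e_3-\tfrac56e_5,\\
d_5&=-\tfrac98e_1+\tfrac{17}2e_3-15e_5,& c_0&=e_1.
\end{aligned}\tag{3}$$
Write $y\cdot y'=\operatorname{Re}(y\overline{y'})$ and $(y_1,y_2,y_3,y_4)=(\partial V,\partial K,\bar\partial\beta,\partial\beta)$. Set
$$\begin{aligned}\mathcal L={}&-\tfrac16V^3-c_0|y_1|^2+c_1y_1\cdot y_2+c_2y_1\cdot y_3+d_1|y_2|^2\\&+d_2y_2\cdot y_3+d_3|y_3|^2+d_4|y_4|^2+d_5K|\beta|^2.\end{aligned}$$
The gradients of $\mathcal L$ with respect to the $y_j$ are
$$\begin{aligned}Y_1&=-2c_0y_1+c_1y_2+c_2y_3,& Y_2&=c_1y_1+2d_1y_2+d_2y_3,\\ Y_3&=c_2y_1+d_2y_2+2d_3y_3,& Y_4&=2d_4y_4.\end{aligned}$$

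**Theorem 1.** *In (2) we have $a_1=-V$ and*
$$a_2=\tfrac12V^2-2c_0\Delta V+c_1\Delta K+c_2\operatorname{Re}\bar\partial^2\beta,\tag{4}$$
$$\begin{aligned}a_3={}&\mathcal L-\operatorname{Re}\bar\partial\big(VY_1+KY_2-2\beta\bar Y_3+4\bar\beta Y_4\big)\\&-\tfrac12\operatorname{Re}\big(\Delta\bar\partial Y_2+\bar\partial^2\partial Y_3+\bar\partial^3Y_4\big)+d_5\big(\tfrac12\Delta|\beta|^2+\operatorname{Re}\bar\partial^2(K\beta)\big).\end{aligned}\tag{5}$$
*In particular, for the intrinsic sub-Laplacian,*
$$a_2=\frac{\kappa^2}{32}+\Big(\frac{\log2}{3\pi^2}+\frac{3\zeta(3)}{2\pi^4}\Big)\Delta\kappa+\Big(\frac{5\log2}{12\pi^2}-\frac{21\zeta(3)}{8\pi^4}\Big)\operatorname{Re}\bar\partial^2\beta .$$

**Theorem 2.** *Let $M$ be closed and connected. If the spectrum of $-\Delta+W$ lies in an arithmetic progression, then $\chi=0$ and both $\kappa$ and $W$ are constant.*

Let $S^3=SU(2)$ carry its standard structure, with $\chi=0$ and $\kappa=1$.

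**Corollary 3.** *Let $M$ be closed and connected. If $-\Delta+W$ has the same eigenvalues, with multiplicity, as $-\Delta_{S^3}$, then $M$ is isometric to $S^3$ and $W=0$.*

No assumption on topology, symmetry or CR embeddability is made.

We use invariance theory and conformal variation as in [ABP, BØ, St], and find the constants from six explicit deformations. Landau bands of contact sub-Laplacians are described in [CdV2]. The principle that an integral spectrum forces polynomial multiplicities comes from [CdV1, BdMG]. Zelditch [Z] studied the Riemannian analogue of the rigidity problem.

The expansion (2) is local [CHT], and every germ occurs on $S^3$ by Darboux's theorem. We may therefore assume that $M$ is closed. Until §6 we also assume that $D$ is oriented.

## 2. Local invariants

Define a connection by $\nabla T=0$ and $\nabla Z=i\omega\otimes Z$, where $\omega(Z)=\alpha$ and $\omega(T)=\omega_0$. By (1), its torsion is determined by $\beta$. From (1) and the Jacobi identity,
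$$d\omega(X_1,X_2)=-\kappa,\qquad d\omega(T,Z)=-\bar\partial\beta,\qquad [\partial,\bar\partial]=2i\nabla_T-2s\kappa.\tag{6}$$
A quantity has *weight* $w$ if it is multiplied by $c^w$ under $(X_j,V)\mapsto(cX_j,c^2V)$ for constant $c>0$. Thus $V,K,\beta$ have weight 2, and each $\partial$ or $\bar\partial$ adds 1.

**Lemma 4.** *Let $I$ depend on $(D,\mathbf g,V)$, a point, and an orthonormal frame at that point. Suppose that $I$ is invariant under isomorphisms, is a smooth function of a finite jet, and has weight $w\in\mathbb N$. Then $I$ is a universal polynomial of weight $w$ in the iterated $\partial,\bar\partial$ derivatives of $V,K,\beta,\bar\beta$. In particular $I=0$ if $w=1$.*

*Proof.* Use normal coordinates for $\nabla$ and the radially parallel frame. The Taylor coefficients of this frame and of $V$ are universal polynomials in the covariant derivatives of curvature, torsion and $V$. This follows from Cartan's structure equations along rays, as in [ABP]. By (6), derivatives along $T$ can be eliminated.

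Let $\delta_\varepsilon$ be the dilation with weights $(1,1,2)$. The data $(\varepsilon\,\delta_{1/\varepsilon*}X_j,\ \varepsilon^2V\circ\delta_\varepsilon)$ are smooth in $\varepsilon$ and equal the Heisenberg data at $\varepsilon=0$. On them $I$ takes the value $\varepsilon^wI$. Differentiate $w$ times at $\varepsilon=0$. ∎

For $\hat{\mathbf g}=e^{2u}\mathbf g$ and $\hat Z=e^{-u}Z$, substitution in (1) gives the standard laws [L]:
$$\hat T=e^{-2u}\big(T+i(\bar Zu)Z-i(Zu)\bar Z\big),\qquad \hat\alpha=e^{-u}(\alpha-3iZu),$$
$$\hat\beta=e^{-2u}\big(\beta-\partial^2u+2(\partial u)^2\big),\qquad \hat K=e^{-2u}\big(K-\Delta u-|\partial u|^2\big).\tag{7}$$
Also $\hat\mu=e^{4u}\mu$ and $\hat L=e^{-3u}Le^u$. We always set $\hat V=e^{-2u}V$. Then $\hat P$ is conjugate, by a function, to $e^{-u}Pe^{-u}$.

## 3. Heat coefficients and band residues

### 3.1 Analytic tools

The parametrix of [BGS] shows that each $a_j$ is a smooth function of a finite jet, and that (2) is uniform in smooth families. Parameter derivatives of the kernel grow at most polynomially in $1/t$, by Duhamel's formula. By interpolation, (2) may therefore be differentiated in parameters.

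We use the following facts about the Heisenberg calculus $\Psi^m$ [BG, T, P1, P2]. We write $\equiv$ for equality modulo smoothing operators.

- Horizontal fields have order 1 and $T$ has order 2. Asymptotic sums exist. Each homogeneous term in the symbol of a product depends smoothly on finite jets of the data.
- Principal symbols are multiplicative, and commutation with a function lowers the order. An operator of order 0 is bounded, and is compact exactly when its principal symbol vanishes.
- Principal symbols act in the Schrödinger representations $iT=\pm1$. A smooth field of operators with Schwartz kernels in the representation $iT=1$, extended by zero, is a principal symbol of any prescribed order.
- If $\gamma$ is not an odd integer and $P+i\gamma T$ is invertible, its inverse lies in $\Psi^{-2}$ and is holomorphic in $\gamma$.
- For a positive invertible operator $\Lambda$ of the same form as $P$, put $\operatorname{Res}A=\operatorname{res}_{s=0}\operatorname{Tr}(A\Lambda^{-s})$. This is a trace, is independent of $\Lambda$, and vanishes on smoothing operators. It is the integral of a local density computed from the symbol of degree $-4$.

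### 3.2 Band projectors

In the representation $iT=1$, the symbol of $P$ is a harmonic oscillator $N$ with eigenvalues $1,3,5,\dots$. Fix one eigenvalue $\nu$, with rank-one projector $\varpi$.

**Lemma 5.** *There is an orthogonal projector $\Pi\in\Psi^0$ with principal symbol $\varpi$ and $[P,\Pi]\equiv0$. It is unique modulo smoothing operators. Each term of its symbol depends smoothly on a finite jet of the data.*

*Proof.* Suppose $\Pi=\Pi^*$ has symbol $\varpi$, with $\Pi^2-\Pi\in\Psi^{-j}$ and $[P,\Pi]\in\Psi^{2-j}$. Any self-adjoint quantization of $\varpi$ satisfies this with $j=1$.

Replace $\Pi$ by $3\Pi^2-2\Pi^3$, so that $\Pi^2-\Pi\in\Psi^{-j-1}$. The symbol $\gamma$ of $[P,\Pi]$ then satisfies $\gamma=\gamma\varpi+\varpi\gamma$. Put $R=(1-\varpi)(N-\nu)^{-1}$ and
$$x=\varpi\gamma R-R\gamma\varpi.$$
Then $x$ is self-adjoint, off-diagonal and has a Schwartz kernel, and $[N,x]=-\gamma$. Adding a self-adjoint operator of order $-j$ with symbol $x$ gives the hypotheses for $j+1$.

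Sum asymptotically, and take the spectral projector of the result for $[\frac12,\infty)$. This last step changes it by a smoothing operator.

The leading symbol of the difference of two solutions is off-diagonal and commutes with $N$, so it vanishes. ∎

Define the *band residues* $r_2,r_3$ by
$$\int\phi\,r_j\,d\mu=-16\pi^2\operatorname{Res}\big(\phi\,\Pi(-P)^{j-2}\big),\qquad\phi\in C^\infty(M).$$
They have weight $2j$, and they are real by self-adjointness. Complex conjugation turns $\Pi$ into the projector for the opposite orientation of $D$. So $r_j$, like $a_j$, does not depend on that orientation.

**Theorem 6.** *The functions $r_2,r_3$ are given by (3)–(5), with the terms $V^2/2$ and $-V^3/6$ deleted and with*
$$(e_1,e_3,e_5)=(1,\,-\nu^2/2,\,\nu^4/24).\tag{8}$$

We prove Theorems 1 and 6 together, calling them the *heat case* and the *band case*. In the band case we write $a_j$ for $r_j$. In both cases put $\mathcal A_j=\int a_j\,d\mu$.

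For a deformation with $D$ fixed, differentiation gives
$$\dot\Pi\equiv\Pi\dot\Pi+\dot\Pi\Pi,\qquad [P,\dot\Pi]\equiv[\Pi,\dot P].\tag{9}$$
So $\dot\Pi$ is off-diagonal, and $\operatorname{Res}\dot\Pi=\operatorname{Res}(\dot\Pi P)=0$. In the heat case, the derivative of $\operatorname{Tr}e^{-tP}$ is $-t\operatorname{Tr}(\dot Pe^{-tP})$. Take first $\dot P=\dot V$ and then $\dot P=-(uP+Pu)$. In both cases we get
$$\delta_V\mathcal A_3=-\int\dot Va_2\,d\mu,\qquad \delta_u\mathcal A_2=0,\qquad \delta_u\mathcal A_3=-2\int ua_3\,d\mu.\tag{10}$$

Our two models will be the sphere and a Heisenberg nilmanifold. On both, $\Pi$ can be taken to be the exact projector onto the Landau level $\nu$ at large positive $iT$. Indeed, up to finite rank this is the Riesz projector of $A=iT(L+1)^{-1}$ for a small circle around $1/\nu$. It lies in $\Psi^0$, with symbol $\varpi$, because
$$(A-z)^{-1}=(L+1)\big(iT-z(L+1)\big)^{-1}.$$
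By (9), the blocks of $\dot\Pi$ between eigenspaces with separated eigenvalues are then given by ordinary first-order perturbation theory, up to rapidly decreasing errors.

## 4. The sphere

### 4.1 The undeformed sphere

On $S^3$ take the left-invariant frame with $\alpha=\beta=0$ and $\omega_0=1$. The volume is $16\pi^2$. We have $L^2=\bigoplus_{p,q\ge0}H_{p,q}$, with $\dim H_{p,q}=p+q+1$. On $H_{p,q}$,
$$L=(p+\tfrac12)(q+\tfrac12),\qquad iT=\tfrac12(p-q).$$
The field $\bar Z$ maps $H_{p,q}$ to $H_{p+1,q-1}$ and multiplies squared norms by $(p+1)q$.

**Lemma 7.** *For $0<x,y<1$, locally uniformly with all derivatives,*
$$\sum_{m,n\ge0}\big(e^{-t(m+x)(n+y)}-e^{-t(m+1-x)(n+1-y)}\big)=\frac\pi t(\cot\pi x+\cot\pi y)+O(t^\infty).$$

*Proof.* The Mellin transform is
$$\Gamma(s)\big[\zeta(s,x)\zeta(s,y)-\zeta(s,1-x)\zeta(s,1-y)\big].$$
The bracket vanishes at $s=0,-1,\dots$, since $\zeta(-n,1-x)=(-1)^{n+1}\zeta(-n,x)$. At $s=1$ it has a simple pole with residue $\pi\cot\pi x+\pi\cot\pi y$, by the digamma reflection formula. Shift the contour. ∎

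Applying $\partial_x+\partial_y$ at $x=y=\frac12$ gives
$$\operatorname{Tr}e^{-tL}=\pi^2t^{-2}+O(t^\infty).\tag{11}$$
So for constant $V$, on a sphere of any size, the heat coefficients are $(-V)^j/j!$. With Lemma 4 this proves $a_1=-V$. The band residues vanish on these spheres, because the traces of $\Pi$ and $\Pi P$ on $H_{p,(\nu-1)/2}$ are polynomials in $p$.

### 4.2 The form of the coefficients

**Proposition 8.** *Formulas (4) and (5) hold with some universal real constants $c_j,d_j$. In the band case the terms $V^2/2$ and $-V^3/6$ are absent.*

*Proof.* Apply Lemma 4 and average over rotations and reflections of the frame. Reflection exchanges $\partial$ with $\bar\partial$ and $\beta$ with $\bar\beta$. So $a_j$ is a real combination of real parts of spin-zero monomials of weight $2j$.

For $a_2$ these are
$$V^2,\quad VK,\quad K^2,\quad |\beta|^2,\quad \Delta V,\quad \Delta K,\quad \operatorname{Re}\bar\partial^2\beta.$$
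Section 4.1 fixes the first three coefficients. The coefficient of $|\beta|^2$ is zero: by (10), $\mathcal A_2$ is conformally invariant, while a conformal change of the sphere creates torsion. This gives (4).

In $\mathcal A_3$, linear monomials integrate to zero. Quadratic monomials reduce, by parts, to products $y_i\cdot y_j$ of equal spin. The cubic monomials are $V|\beta|^2$, $K|\beta|^2$ and the cubics in $V,K$. Section 4.1 fixes the last of these, and the first identity in (10) fixes all terms containing $V$. Hence $\mathcal A_3=\int\mathcal L\,d\mu$.

Let $\delta'$ denote conformal variation with the weight factor removed. By (7),
$$\delta'V=0,\qquad\delta'K=-\Delta u,\qquad\delta'\beta=-\partial^2u.$$
For $f$ of weight $w$ and spin $s$,
$$\delta'\partial f=\partial\delta'f-(w+3s)f\,\partial u,\qquad \delta'\bar\partial f=\bar\partial\delta'f-(w-3s)f\,\bar\partial u.$$
Therefore
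$$\begin{aligned}\delta'y_1&=-2V\partial u,&\delta'y_2&=-\partial\Delta u-2K\partial u,\\ \delta'y_3&=-\bar\partial\partial^2u+4\beta\bar\partial u,&\delta'y_4&=-\partial^3u-8\beta\partial u,\end{aligned}$$
and
$$\delta_u\mathcal A_3=\int\Big(-2u\mathcal L+\sum_jY_j\cdot\delta'y_j-d_5\big(|\beta|^2\Delta u+2K\beta\cdot\partial^2u\big)\Big)d\mu.$$
Integrating by parts and using the last identity in (10) gives (5). ∎

### 4.3 Three deformations

For $k=1,2,3$ choose $E$ in $H_{0,1}$, $H_{0,0}$, $H_{1,0}$ respectively, with $|E|^2$ of mean 1. Put
$$Z_\varepsilon=\sqrt{1+\varepsilon^2|E|^2}\,Z+\varepsilon E\bar Z,\qquad P_\varepsilon=-\Delta_\varepsilon+\tfrac14.$$
This preserves $D$, $T$ and $\mu$. To first order, (1) gives
$$\beta=\varepsilon(iT+2)E=\varepsilon\tfrac{k+2}2E,\qquad \alpha=-i\varepsilon\bar ZE,\qquad \kappa=1-\varepsilon\operatorname{Re}\bar Z^2E=1.$$
In particular $V=O(\varepsilon^2)$. Write $\mathcal A_3=16\pi^2\gamma_k\varepsilon^2+O(\varepsilon^3)$. By Proposition 8,
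$$\gamma_1=\tfrac94(d_3+\tfrac14d_5),\qquad\gamma_2=d_5,\qquad\gamma_3=\tfrac{25}4(d_4+\tfrac14d_5).\tag{12}$$

We now compute $\gamma_k$ spectrally. We have $P_\varepsilon=L+\varepsilon P_1+\varepsilon^2P_2+O(\varepsilon^3)$, where
$$P_1=-(A+A^*),\qquad A=\bar ZE\bar Z,\qquad P_2=-2\operatorname{div}(|E|^2\nabla\,\cdot\,).$$
By homogeneity, the trace of $P_2$ on $H_{p,q}$ equals that of $2(L-\frac14)$.

For $E\in H_{1,0}$, multiplication by $E$ maps $H_{p,q}$ to $H_{p+1,q}\oplus H_{p,q-1}$. By the spin-$\frac12$ Clebsch–Gordan formula, the two blocks have squared Hilbert–Schmidt norms $p+1$ and $q$. The case $E\in H_{0,1}$ is conjugate. Hence the blocks of $A$ on $H_{p,q}$ have the following squared norms.

| $k$ | to $H_{p+k,q-2}$ | to $H_{p+2,q-k}$ |
|---|---|---|
| 1 | $(p+1)^3q(q-1)$ | $(p+1)(p+2)q^3$ |
| 2 | $(p+\frac32)(p+1)(p+2)q(q-1)$ | $(p+1)(p+2)q(q-1)(q-\frac12)$ |
| 3 | $(p+1)(p+2)(p+3)q(q-1)$ | $(p+1)(p+2)q(q-1)(q-2)$ |

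For $k=2$ there is one block, whose squared norm we have split in two.

Label $H_{p,q}$ by $(p+\frac12,q+\frac12)$, and let $(a,b)$ be the midpoint of the source and target labels. The two columns then equal $f(a)g(b)$ and $g(a)f(b)$, where
$$f(a)=a\big(a^2-\tfrac14(k-1)^2\big),\qquad g(b)=b^2-\tfrac14.$$
In the first column, the source and target eigenvalues are $ab-\frac k2\pm\frac12(2a-kb)$. The second column is its mirror image. Define the odd quintic
$$h(v)=f(kv)g(2v).$$

**Lemma 9.** *In both cases, with $\ell$ running through the two-element list $(k,2)$,*
$$\gamma_k=\sum_\ell\Big(-\frac{2h(\frac12)}{\ell}e_1+\frac{h''(\frac12)}{2\ell^3}e_3-\frac{h^{(4)}(\frac12)}{8\ell^5}e_5\Big).$$

*Proof in the band case.* Since $\frac d{d\varepsilon}\operatorname{Res}(\Pi P)=\operatorname{Res}(\Pi\dot P)$ for every $\varepsilon$,
$$\gamma_k=\operatorname{Res}(\Pi P_2)+\tfrac12\operatorname{Res}(\dot\Pi P_1).$$
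The first term is zero, as in §4.1. By (9), the second is the coefficient of $1/p$, as $p\to\infty$, in the second-order perturbation sum for $H_{p,(\nu-1)/2}$. That sum runs over the blocks of $P_1$, each contributing its squared norm divided by the eigenvalue difference.

The first column contributes
$$\pm\frac{f(a)g(b)}{2a-kb}\quad\text{at}\quad(a,b)=\big(p+\tfrac12\pm\tfrac k2,\ \tfrac\nu2\mp1\big).$$
The coefficient of $1/p$ here is $\pm\frac12h(b/2)$. Likewise the second column gives $\pm\frac1kh(b/k)$ at $b=\frac\nu2\mp\frac k2$. The weights vanish whenever the target space does not exist. Thus
$$\gamma_k=-\sum_\ell\frac1\ell\Big[h\Big(\frac12+\frac\nu{2\ell}\Big)+h\Big(\frac12-\frac\nu{2\ell}\Big)\Big].$$
Taylor expansion at $\frac12$ and (8) give the claim. ∎

*Proof in the heat case.* Here $\pi^2\gamma_k$ is the coefficient of $\varepsilon^2t$ in $\operatorname{Tr}e^{-tP_\varepsilon}$. By (11), $P_2$ contributes only $t^{-2}$ and $t^{-1}$. Put $\rho(v)=\frac14-v^2$. The other Duhamel term is
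$$t^2\int_0^1\operatorname{Tr}\big(A^*e^{-stL}Ae^{-(1-s)tL}\big)ds=t^2\int_{-1/2}^{1/2}e^{2kt\rho(v)}\,\Sigma(kv,-2v)\,dv,\tag{13}$$
where, with $a\in\mathbb Z+\frac{k+1}2$ and $b\in\mathbb Z+\frac12$,
$$\Sigma(\eta,\xi)=\Big(\sum_{a,b>0}-\sum_{a,b<0}\Big)f(a)g(b)e^{-t(a-\eta)(b-\xi)}.$$
Because of the zeros of $f$ and $g$, this converges for $|\eta|<\frac{k+1}2$ and $|\xi|<\frac32$.

Put $\phi_\ell(\eta)=\cot\pi(\frac{\ell+1}2-\eta)$. On each exponential, multiplication by $a$ acts as $\eta+t^{-1}\partial_\xi$, and multiplication by $b$ as $\xi+t^{-1}\partial_\eta$. So for $0<\eta<\frac12$ and $|\xi|<\frac12$, Lemma 7 gives
$$\Sigma=\frac\pi t\sum_{n=0}^3\frac{t^{-n}}{n!}\Big[f^{(n)}(\eta)(g\phi_2)^{(n)}(\xi)+g^{(n)}(\xi)(f\phi_k)^{(n)}(\eta)\Big]+O(t^\infty).$$
This holds locally uniformly on the whole rectangle of convergence. Indeed, the Mellin transform of $\Sigma$ is $\Gamma(s)$ times a finite sum of products of Hurwitz zeta functions, all analytic in $(\eta,\xi)$ there.

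Take the coefficient of $t$ in (13), and integrate the $n$-th term by parts $n$ times. The factor $\rho^n$ kills the boundary terms. The result is
$$\pi\int_{-1/2}^{1/2}\Big[(g\phi_2)(-2v)\,\mathcal D\big(f(kv)\big)+(f\phi_k)(kv)\,\mathcal D\big(g(2v)\big)\Big]dv,\qquad \mathcal D=\sum_{n=0}^3\frac{\partial_v^n\rho^n\partial_v^n}{n!^2}.$$
Direct calculation gives $\mathcal Dv^j=(-v)^j$ for $j=0,1,2,3$. Hence
$$\pi\gamma_k=\sum_\ell\int_{-1/2}^{1/2}h(v)\phi_\ell(\ell v)\,dv.$$

The polynomial $h$ vanishes at the poles of $\phi_\ell(\ell v)$ in this interval. With $y=\frac12-v$, we have the Abel-summed series
$$\phi_\ell(\ell v)=-\tan\pi\ell y=2\sum_{n\ge1}(-1)^n\sin(2\pi n\ell y).$$
For $\Omega=2\pi n\ell$,
$$\int_0^1h(\tfrac12-y)\sin\Omega y\,dy=2\Big(\frac{h(\frac12)}\Omega-\frac{h''(\frac12)}{\Omega^3}+\frac{h^{(4)}(\frac12)}{\Omega^5}\Big).$$
Summing over $n$ gives the claim. ∎

For $k=1,2,3$, the values of $(h,h'',h^{(4)})$ at $\frac12$ are
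$$(\tfrac3{32},\tfrac{37}4,240),\qquad(\tfrac9{16},68,1920),\qquad(\tfrac{45}{32},\tfrac{855}4,6480).$$
So (12) becomes
$$\begin{aligned}d_3+\tfrac14d_5&=-\tfrac18e_1+\tfrac{37}{16}e_3-\tfrac{55}4e_5,\\ d_5&=-\tfrac98e_1+\tfrac{17}2e_3-15e_5,\\ d_4+\tfrac14d_5&=-\tfrac38e_1+\tfrac{133}{48}e_3-\tfrac{55}{12}e_5.\end{aligned}$$
This gives $d_3,d_4,d_5$ as in (3).

## 5. The Heisenberg nilmanifold

Take $X_1=\partial_x$ and $X_2=\partial_y+x\partial_w$ on the quotient of $\mathbb R^3$ by
$$(x,y,w)\sim(x+1,y,w+y)\sim(x,y+1,w)\sim(x,y,w+1).$$
Let $\psi(x)$ be periodic. We use three deformations.

1. $P=-\Delta+\varepsilon\psi$. Here $(\dot V,\dot K,\dot\beta)=(\psi,0,0)$.
2. $P=-e^{-\varepsilon\psi}\Delta e^{-\varepsilon\psi}$. By (7), $(\dot V,\dot K,\dot\beta)=(0,-\psi'',-\psi'')$.
3. $X_1=(1+\varepsilon\psi)\partial_x$ and $P=-X_1^2-X_2^2$. Here $(\dot V,\dot K,\dot\beta)=(\frac18,\frac38,\frac12)\psi''$.

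To check the third, note that to first order
$$T=(1+\varepsilon\psi)\partial_w-\varepsilon\psi'X_2,\qquad\alpha=i\varepsilon\psi',\qquad\omega_0=\beta=\tfrac12\varepsilon\psi'',$$
and $P$ is conjugate by a function to $-\Delta+\frac12\varepsilon\psi''$. Such conjugations do not change heat or residue densities.

Put $d=d_3+d_4$. Linearizing Proposition 8 gives
$$\begin{aligned}\dot a_2&=\partial_x^2\big(-2c_0\dot V+c_1\dot K+c_2\dot\beta\big),\\ \dot a_3&=-\tfrac12\partial_x^4\big((c_1+c_2)\dot V+(2d_1+d_2)\dot K+(d_2+2d)\dot\beta\big).\end{aligned}\tag{14}$$

### 5.1 Reduction to an oscillator

By linearity take $\psi=e^{ikx}$, where $k$ now denotes a wave number. For $\lambda\in2\pi\mathbb Z_{>0}$, the space $\{iT=\lambda\}$ consists of $\lambda/2\pi$ copies of $L^2(\mathbb R_\xi)$. On each copy, $x=\xi+\text{const}$ and $-\Delta$ acts as $H=-\partial_\xi^2+\lambda^2\xi^2$. The additive constant cancels between $e^{-ikx}$ and $\dot P$, so we set it to zero.

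Using matrix elements in the Hermite basis and divided differences $F[\cdot,\cdot]$, put
$$\Phi_F(\lambda)=2\lambda\sum_{\nu',\nu''}(e^{-ik\xi})_{\nu''\nu'}\,\dot P_{\nu'\nu''}\,F[\nu'\lambda,\nu''\lambda].$$
This is the first variation of $2\lambda\operatorname{tr}(e^{-ik\xi}F(H))$. For $F(z)=e^{-z}$, write
$$\Phi_F=\sum_j(-k^2)^j\varphi_j(\lambda).$$

Let $S=1/\sinh\lambda$ and $C=\coth\lambda$. We will see that each $\varphi_j$ lies in $S\cdot\mathbb Q[\lambda^{\pm1},C]$. Any $\varphi$ in this space has a unique expansion $\sum_{\nu'}R_{\nu'}(\lambda)e^{-\nu'\lambda}$ for $\lambda>0$, with Laurent polynomials $R_{\nu'}$. Define
$$\langle\varphi\rangle=\frac2{\pi^2}\int_{\mathbb R+i}\varphi\,d\lambda\quad\text{(heat case)},\qquad \langle\varphi\rangle=-2\operatorname{res}_{\lambda=0}\big(R_\nu e^{-\nu\lambda}\big)\quad\text{(band case)}.$$
Both functionals vanish on derivatives. In both cases the numbers $I_r=\langle\lambda^{-r}S\rangle$ satisfy
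$$I_1=-4e_1,\qquad I_3=4e_3,\qquad I_5=-4e_5.$$
In the heat case, this follows by summing residues at $\lambda=i\pi n$. In the band case it follows from $S=2\sum e^{-\nu'\lambda}$ and (8).

**Lemma 10.** *For $n=2,3$ we have $\dot a_n=\langle\varphi_j\rangle\,\psi^{(2j)}$, where $j=n-1$ for deformation 1 and $j=n$ for deformations 2 and 3.*

*Proof.* In the heat case, work on $\mathbb R^3$ by locality and take the Fourier transform in $(y,w)$. At $t=1$, the variation of 16 times the diagonal density is
$$e^{ikx}\,\frac4{\pi^2}\int_0^\infty\Phi_F\,d\lambda .$$
By scaling, expansion in $t$ is Taylor expansion in $k^2$, with one extra factor $t$ for deformation 1. The formulas in §5.2 show that termwise integration is valid and that the $\varphi_j$ are even and regular at 0. So the contour may be moved to $\mathbb R+i$.

In the band case, let $F_m(z)=(-z)^m/m!$ near $\nu\lambda$, and $F_m=0$ near the other levels. By (9), every term in the variation of $e^{-ikx}\Pi(-P)^{n-2}$ contains a factor $\Pi$, which the trace property lets us place next to $\Lambda^{-s}$. Summing over $\lambda\in2\pi\mathbb Z_{>0}$ shows that the variation of the residue is $1/(8\pi^2)$ times the coefficient of $\lambda^{-1}$ in the large-$\lambda$ expansion of $\Phi_{F_{n-2}}$.

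By scaling, $\Phi_{F_m}$ is a smooth function of $k^2/\lambda$ multiplied by $\lambda^m$ for deformation 1, and by $\lambda^{m+1}$ otherwise. Each Taylor coefficient in $k$ involves only finitely many levels. Summing the coefficients of $(-k^2)^j$ over $m$ gives the $e^{-\nu\lambda}$ component of $\varphi_j$, and only $m=n-2$ contributes to its residue at 0. Multiplying by $-16\pi^2$ gives the claim. ∎

### 5.2 Evaluation

*Deformation 1.* Mehler's formula gives
$$\Phi_F=-\lambda S\int_0^1e^{-k^2G}ds,\qquad G=\frac{\sinh\lambda s\,\sinh\lambda(1-s)}{\lambda\sinh\lambda}\in[0,\tfrac14].$$
Put
$$Q_j=\lambda\int_0^1(2\lambda G)^jds=\int_0^\lambda(C-S\cosh\vartheta)^jd\vartheta.$$
Then
$$\varphi_j^{(1)}=-\frac{\lambda^{-j}SQ_j}{2^jj!}.$$

*Deformation 2.* The matrix elements of $\dot P$ acquire the factor $-(\nu'+\nu'')\lambda$. For $F_t(z)=e^{-tz}$,
$$-(z+z')F_t[z,z']=2\partial_tF_t[z,z']+F_t(z)+F_t(z').$$
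The last two terms contribute a quantity independent of $k$, since $e^{ik\xi}$ is unitary. At time $t$ the coefficient for deformation 1 is $t^j\varphi_j^{(1)}(t\lambda)$. So for $j\ge1$,
$$\varphi_j^{(2)}=2(j+\lambda\partial_\lambda)\varphi_j^{(1)},\qquad\langle\varphi_j^{(2)}\rangle=2(j-1)\langle\varphi_j^{(1)}\rangle.$$

*Deformation 3.* With $f=e^{ik\xi}/(ik)$, we have
$$\dot P=2\lambda^2\xi f+[H,f\partial_\xi].$$
The commutator contributes $-2\lambda\operatorname{tr}F(H)$, which is independent of $k$. The first term equals $-2\lambda^2k^{-1}\partial_ke^{ik\xi}$. Hermite matrix elements of $e^{ik\xi}$ are real up to a constant phase, so this term contributes $-\lambda^2k^{-1}\partial_k\Phi_F^{(1)}$. Thus for $j\ge1$,
$$\varphi_j^{(3)}=-\frac{\lambda^{1-j}SQ_{j+1}}{2^jj!}.$$

The integral defining $Q_j$ is Heine's formula for the Legendre function of the second kind at $C$. Its standard recurrences read
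$$(2j+1)CQ_j=(j+1)Q_{j+1}+jQ_{j-1}\quad(j\ge1),\qquad \partial_\lambda Q_j=(j+1)(CQ_j-Q_{j+1}).$$
They imply
$$(2j+1)\partial_\lambda(SQ_j)=S\big(j^2Q_{j-1}-(j+1)^2Q_{j+1}\big).$$
Hence $J_{j,r}=\langle\lambda^{-r}SQ_j\rangle$ satisfies
$$(j+1)^2J_{j+1,r}=j^2J_{j-1,r}-(2j+1)rJ_{j,r+1},\qquad J_{0,r}=I_{r-1}.$$
This recursion gives
$$J_{1,1}=4e_1,\qquad J_{2,2}=-e_1+18e_3,\qquad J_{3,3}=-7e_3+100e_5,$$
$$J_{3,1}=\tfrac73e_1-10e_3,\qquad J_{4,2}=\tfrac1{16}(-9e_1+260e_3-1400e_5).$$

Now compare Lemma 10 with (14). Deformation 1 gives $c_0=\frac14J_{1,1}=e_1$. Deformations 2 and 3 give
$$\begin{aligned}c_1+c_2&=\tfrac14J_{2,2},& d_1+d_2+d&=-\tfrac1{12}J_{3,3},\\ 3c_1+4c_2&=2c_0-J_{3,1},& c_1+c_2+6d_1+7d_2+8d&=\tfrac13J_{4,2}.\end{aligned}$$
By §4, $d=\frac1{16}e_1+\frac56e_3-\frac{65}6e_5$. The unique solution of this system is (3). **This proves Theorems 1 and 6.** ∎

*An independent check.* On the 3-torus take $X_1=\partial_x$ and $X_2=\cos x\,\partial_y+\sin x\,\partial_w$. Then $K=\frac18$, $\chi=\frac12$ and all $y_j$ vanish. Theorem 6 gives $r_3=d_5/32=-(5\nu^4+34\nu^2+9)/256$. Separation of variables predicts four times the $\lambda^{-2}$ coefficient of the corresponding eigenvalue of $-\partial_x^2+\lambda^2\sin^2x$. The classical Mathieu expansion (DLMF 28.8.1) gives that coefficient as $-(5\nu^4+34\nu^2+9)/1024$, in agreement.

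## 6. Spectral rigidity

### Proof of Theorem 2

Rescale the metric and shift $W$ so that the spectrum lies in $\mathbb Z$. If $D$ is not orientable, work on its orientation double cover, with involution $\iota$. Add an integer to $W$ so that $P\ge1$. Fix $\nu$, and let $\mathcal H=\operatorname{ran}\Pi$.

**Step 1: the band has almost integral spectrum.** Let $f_j$ be an orthonormal eigenbasis of $\Pi P\Pi$ on $\mathcal H$, with eigenvalues $\lambda_j$. By min–max, $\lambda_j$ grows at least like a positive power of $j$. Since $[P,\Pi]$ is smoothing,
$$\|P^n(P-\lambda_j)f_j\|=O(\lambda_j^{-\infty})\quad\text{for all }n.\tag{15}$$
Hence $\operatorname{dist}(\lambda_j,\mathbb Z)=O(\lambda_j^{-\infty})$.

In the non-orientable case, reach this conclusion with the quasimodes $f_j+\iota^*f_j$, which descend to $M$. Their squared norms on the cover tend to 2, because $\iota$ reverses $T$ and so $\Pi\iota^*\Pi$ is compact.

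Define $Q$ on $\mathcal H$ by rounding each $\lambda_j$ to a nearest integer. Then $Q-\Pi P\Pi$ is compact. Put $\mathcal H_k=\ker(Q-k)$ and $n_k=\dim\mathcal H_k$. By (15) and the spectral theorem,
$$\operatorname{Tr}(\Pi P^{1-s})=\sum_kn_kk^{1-s}+\text{an entire function}.\tag{16}$$

**Step 2: a commutator formula.** For smooth $\phi$ put $T_\phi=\Pi\phi\Pi$. Modulo compact operators, $T_\phi T_\psi=T_{\phi\psi}$. Moreover $T_\phi$ is compact only if $\phi=0$. We claim that
$$[Q,T_\phi]=\nu\,T_{iT\phi}+\text{compact}.\tag{17}$$

Let $\Box=P-\nu\,iT$. The order-2 symbol of $\Box\Pi$ is $(N-\nu)\varpi=0$. The values of its order-1 symbol are invariants of weight 1, so they vanish by Lemma 4. Thus $\Box\Pi$ and its adjoint $\Pi\Box$ have order 0. It follows that
$$\Pi[\Box,\phi]\Pi=[\Pi\Box,\phi]\Pi-[\Pi,\phi]\Box\Pi\in\Psi^{-1},$$
which proves (17).

**Step 3: the Reeb flow is periodic.** Take $\nu=1$ and $\phi_\tau=\phi\circ e^{\tau T}$. By (17), the $\tau$-derivative of $e^{i\tau Q}T_{\phi_\tau}e^{-i\tau Q}$ is a norm-continuous family of compact operators. Since $e^{2\pi iQ}=1$, the operator $T_{\phi_{2\pi}-\phi}$ is compact for every $\phi$. So $e^{2\pi T}=\mathrm{id}$, and $T$ generates a locally free circle action.

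**Step 4: the integrated band residues vanish.** Let $m$ be a common multiple of the orders of the isotropy groups. By the slice theorem and compactness, finitely many solutions of $iT\phi=m\phi$ have no common zero. Since $\dim M<4$, two generic complex linear combinations of them have no common zero either. After normalizing, we get
$$iT\phi_j=m\phi_j\quad(j=1,2),\qquad|\phi_1|^2+|\phi_2|^2=1.$$
For any $\nu$, the operator
$$U=\begin{pmatrix}T_{\phi_1}&-T_{\bar\phi_2}\\T_{\phi_2}&T_{\bar\phi_1}\end{pmatrix}$$
on $\mathcal H\oplus\mathcal H$ is unitary modulo compact operators.

The restriction of a compact operator to $\mathcal H_k$ has norm $o(1)$ as $k\to\infty$. By (17), $(Q-k-\nu m)T_{\phi_j}$ therefore has norm $o(1)$ on $\mathcal H_k$. The spectrum of $Q$ is integral, so $T_{\phi_j}$ maps $\mathcal H_k$ into $\mathcal H_{k+\nu m}$ up to an error of norm $o(1)$. Likewise $T_{\bar\phi_j}$ lowers $k$ by $\nu m$.

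For large $k$, the compressions of $U$ and $U^*$ are thus injective maps in both directions between $\mathcal H_{k-\nu m}\oplus\mathcal H_{k+\nu m}$ and $\mathcal H_k\oplus\mathcal H_k$. Hence
$$n_{k-\nu m}+n_{k+\nu m}=2n_k.$$
So $n_k$ is eventually affine on each residue class modulo $\nu m$. The right side of (16) then has poles only at $s=2$ and $s=3$. Therefore $\operatorname{Res}(\Pi P)=0$, that is,
$$\int r_3\,d\mu=0\qquad\text{for every }\nu.$$

**Step 5: sums of squares.** Regard $\mathcal L_0=\mathcal L+V^3/6$ as a linear function of $(e_1,e_3,e_5)$ through (3). The vectors (8) for $\nu=1,3,5$ span $\mathbb R^3$. By Theorem 6 and Step 4, $\int\mathcal L_0\,d\mu=0$ for *every* $(e_1,e_3,e_5)\in\mathbb R^3$.

For $(1,\frac16,\frac7{360})$ we have $d_5=0$ and
$$\mathcal L_0=-\big|y_1-\tfrac13y_2+\tfrac1{12}y_3\big|^2-\tfrac1{432}|y_4|^2.$$
So $y_4=0$ and $y_1=\frac13y_2-\frac1{12}y_3$.

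For $(0,1,\frac{17}{30})$ we again have $d_5=0$. Substituting these two identities gives
$$\mathcal L_0=-\big|4y_2-\tfrac94y_3\big|^2-\tfrac18|y_3|^2.$$
So all the $y_j$ vanish, and $V$, $K$ and $\chi$ are constant.

Any choice with $d_5\neq0$ now gives $K\chi^2=0$. Suppose that $\chi>0$, so that $\kappa=0$. Choose the frame, unique up to sign, in which $\beta=-i\chi$. Then $\partial\beta=0$ gives $\alpha=0$, and hence $\omega_0=0$. By (1), $[T,X_1]=-\chi X_1$. The Reeb flow then stretches $X_1$ exponentially, contradicting Step 3. Therefore $\chi=0$. ∎

### Proof of Corollary 3

By §4.1, the spectrum of $-\Delta_{S^3}$ lies in $\frac14\mathbb Z$. So $\chi=0$, and $\kappa$ and $W$ are constant, by Theorem 2. The lowest eigenvalue gives $W=0$. The first two terms of the heat trace give $\mu(M)=16\pi^2$ and $\kappa=1$.

On the universal cover, let $\theta$ be the contact form with $\theta(T)=1$. By (6), $d(\omega-\theta)=0$, so there is a global frame with $\omega=\theta$. Its fields are complete and satisfy the relations of $\mathfrak{su}(2)$. The universal cover is therefore the standard $S^3$. The volumes agree, so the covering is trivial. ∎
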